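# The main gap for Karp complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of structures is *controlled* if, for every cardinal $\kappa$, it has only a set of $L_{\infty,\kappa}$-equivalence classes. Laskowski and Shelah asked whether an unstable elementary class can be controlled. We prove that it cannot, in any language. We then determine all controlled complete theories in a countable language: they are exactly the classifiable shallow theories.

## 1. Introduction

Call a class $\mathbf K$ *$\kappa$-controlled* if $L_{\infty,\kappa}$-equivalence has only a set of classes on $\mathbf K$. Equivalently, the $\kappa$-Karp complexities of its members are bounded [LS01]. The class is *controlled* if it is $\kappa$-controlled for every $\kappa$. We apply these terms to a theory through its class of models.

The best previous results are due to Laskowski and Shelah.

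- The doubly transitive linear orders form an unstable pseudo-elementary class that is controlled, although the theory of dense linear orders is not controlled [LS01].
- No pseudo-elementary class with the independence property is controlled [LS03]. Their proof uses $\kappa=|T'|^{+++}$, where $T'$ defines the class.

In [LS01] they write: "A fundamental question that remains open is whether there is an unstable *elementary* class that is controlled." For stable theories, they proved a trichotomy [LS11] intended for computing Karp complexity. To our knowledge, the sequel announced there has not appeared.

We answer their question, and give the complete classification for countable languages.

**Theorem A.** No unstable theory $T$ is controlled. In fact $T$ is not $|T|^{+++}$-controlled.

**Theorem B.** A complete countable theory with infinite models is controlled if and only if it is superstable, has NDOP and NOTOP, and is shallow.

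Thus control holds exactly on the structure side of Shelah's main gap. We also obtain a short proof of the theorem of [LS03], with a bound independent of the language.

**Theorem C.** No pseudo-elementary class with the independence property is $\aleph_2$-controlled.

Because of the doubly transitive orders, Ehrenfeucht–Mostowski models over an arbitrary Skolemization cannot prove Theorem A. In Section 3 we instead build a model in which every cut of a certain kind is accounted for by a well-ordered family of prescribed cuts. Section 4 proves a coding lemma, which handles the independence property, OTOP and DOP. Sections 7 and 8 treat the remaining stable theories, using [LS06] and [LS11].

## 2. Stabilization of types

Types and forking are computed in a monster model. For tuples of length $<\kappa$ in a given structure $M$, write $a\equiv_\kappa b$ if they have the same $L_{\infty,\kappa}$-type in $M$. We use the back-and-forth property, which we call *transfer*: if $a\equiv_\kappa b$ and $c\subseteq M$ has length $<\kappa$, then $ac\equiv_\kappa bd$ for some $d\subseteq M$.

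Suppose $\mathbf K$ is $\kappa$-controlled. Equivalent structures realize the same $L_{\infty,\kappa}$-types. So there is a regular cardinal $\Lambda$ such that each member of $\mathbf K$ realizes fewer than $\Lambda$ types of tuples of length $<\kappa$. Such a bound still exists after naming fewer than $\kappa$ parameters or adding imaginaries.

Each non-structure proof below fixes $\kappa$, assumes $\kappa$-control, fixes $\Lambda$, and builds a model $M$ that gives a contradiction.

**Lemma 2.1.** Let $M\in\mathbf K$, and let $(X_\gamma)_{\gamma<\Lambda}$ be a decreasing sequence of sets of tuples of length $<\kappa$ from $M$. For some $\gamma$, every member of $X_\gamma$ is $\equiv_\kappa$ to a member of $X_{\gamma+1}$.

*Proof.* Otherwise $M$ realizes $\Lambda$ distinct types. ∎

Let $\mathcal T$ be the tree of strictly decreasing finite sequences from $\Lambda$. It has no infinite branch. The *rank* of a node is its last entry, and the root $\varnothing$ has rank $\Lambda$. The parent of $\nu$ is $\nu^-$. The next lemma is the starting point of [LS03].

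**Lemma 2.2.** Given tuples $(a_\nu)_{\nu\in\mathcal T}$ of length $<\kappa$ in $M\in\mathbf K$, there are $y_0=a_\varnothing,y_1,y_2,\dots$ in $M$ such that, for each $m$, some $\nu$ of length $m$ satisfies
$$(y_0,\dots,y_m)\equiv_\kappa(a_{\nu|0},\dots,a_{\nu|m}).$$

*Proof.* Let $X_\gamma$ consist of the tuples $(a_{\nu|0},\dots,a_\nu)$ with $\nu$ of rank $\ge\gamma$, and take $\gamma$ from Lemma 2.1. A node of rank $\geq\gamma+1$ has a child of rank $\gamma$. So, by transfer, any tuple equivalent to a member of $X_\gamma$ extends by one step to another such tuple. ∎

## 3. Unstable NIP theories

In this section $T$ is complete, unstable and NIP. Put $\theta=|T|^+$ and $\kappa=\theta^{++}$. We use four known facts.

- **(N1)** For a finite set $\Delta$ of formulas, the number of $\Delta$-types over $n$ tuples is bounded by a polynomial in $n$ (Sauer–Shelah).
- **(N2)** Given a formula with parameters, any indiscernible sequence splits into finitely many convex pieces such that the formula has constant truth value on the increasing tuples from each piece [Si15, Chapter 3].
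- **(N3)** Suppose $K_0+K+K_1$ is indiscernible, all three parts are infinite without endpoints, $K$ is dense, and $K_0+K_1$ is indiscernible over $B$. Then each formula over $B$ has constant truth value on the increasing tuples of $K$ that avoid some finite set ([Si13, Theorem 3.30]; [Si21, Proposition 3.2]).
- **(N4)** Over finitely many parameters, there is a type-definable set $Y$ of finite tuples carrying a $\bigvee$-definable linear quasi-order with infinitely many classes [Si21].

Name the parameters in (N4), and let $<$ be the strict part of the quasi-order. It is type-definable, irreflexive and transitive, and
$$u<v,\ y\in Y\quad\Longrightarrow\quad u<y\ \text{ or }\ y<v.\tag{1}$$
Write $(u,v)=\{y\in Y:u<y<v\}$.

### 3.1. Linked sequences

Call two sequences *linked* if they have subsequences $(c_i)_{i<\omega}$ and $(d_j)_{j<\omega}$ such that some formula $\rho$, with arbitrary parameters, holds of $(c_i,d_j)$ for $i<j$ and fails for $i>j$.

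**Lemma 3.1.** Sequences $\bar c,\bar d$ are not linked if either

(a) $\bar c$ is indiscernible over $\bar d$; or

(b) there are infinite sequences $K_0,K_1$ without endpoints such that $K_0+\bar c+K_1$ is indiscernible and $K_0+K_1$ is indiscernible over $\bar d$.

*Proof.* Suppose $\rho(w,w',z)$ links $(c_i)_{i<\omega}$ and $(d_j)_{j<\omega}$.

(a) Let $h:\{1,\dots,n\}\to\{0,\dots,n\}$ be weakly increasing. Choose $i_1<\dots<i_n$ with $h(k)(n+1)<i_k<(h(k)+1)(n+1)$. Move $(c_{i_1},\dots,c_{i_n})$ to $(c_1,\dots,c_n)$ by an automorphism fixing $\bar d$. The image $z_h$ of $z$ satisfies
$$\rho(c_k,d_{j(n+1)},z_h)\iff j>h(k)\qquad(1\le j,k\le n).$$
This gives $\binom{2n}{n}$ types over $n^2$ tuples, contradicting (N1).

(b) By Ramsey's theorem and compactness, we may assume that $(c_id_i)_{i\in\mathbb Q}$ is indiscernible, with the same hypotheses and the same linking formula. Consider a formula over $(d_j)_{j\in F}$, with $F$ finite. By (N3), it is constant on the increasing tuples of $\bar c$ that avoid a certain finite set. By indiscernibility of the pairs, it is constant on all increasing tuples whose indices avoid $F$. Hence $(c_{2i})_{i<\omega}$ is indiscernible over $(d_{2j+1})_{j<\omega}$, contradicting (a). ∎

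Say that $\bar c=(c_i)_{i<\theta}$ *marks* a $<$-increasing sequence $\bar u=(u_i)_{i<\theta}$ if some formula $\psi$ with parameters satisfies, for all $i<\theta$ and $y\in Y$,
$$y<u_i\Rightarrow\neg\psi(y,c_i),\qquad y>u_{i+1}\Rightarrow\psi(y,c_i).$$

**Lemma 3.2.** If $\bar c$ marks $\bar u$, then $\bar u$ and $\bar c$ are linked. If moreover $\bar c$ is indiscernible and $\bar d$ also marks $\bar u$, then $\bar c$ and $\bar d$ are linked.

*Proof.* For the first assertion, use $\neg\psi(u_{2i},c_{2j})$.

For the second, let $\psi'$ be the formula for $\bar d$. The condition
$$\exists y\in Y\,\bigl(\psi(y,w)\wedge\neg\psi'(y,w')\bigr)$$
is a partial type of size at most $|T|$. It holds of $(c_i,d_j)$ if $j\ge i+3$, with witness $u_{i+2}$. By (1), it fails if $i\ge j+2$.

So for each $j$, one formula of this type fails for unboundedly many $i$, and hence for all large $i$ by (N2). A single formula $\rho$ serves for unboundedly many $j$. Choosing indices $j_0<i_0<j_1<i_1<\cdots$ sufficiently far apart, with the $j_l$ among these, gives subsequences linked by $\rho$. ∎

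### 3.2. The model

Suppose $T$ is $\kappa$-controlled, and choose a regular $\lambda>\Lambda+\kappa$. Let $I=\sum_{\alpha<\lambda}J_\alpha$, where each $J_\alpha$ is dense without endpoints and has cardinality and coinitiality $\theta^+$. Take a $<$-increasing indiscernible sequence $(a_t)_{t\in I}$.

Let $S=\{\alpha<\lambda:\operatorname{cf}\alpha=\theta\}$. For each $\alpha\in S$, fix a cofinal subset $L_\alpha$ of $\sum_{\beta<\alpha}J_\beta$ of order type $\theta$. A *neighbourhood of $\alpha$* is the union of a tail of $L_\alpha$ and a nonempty initial segment of $J_\alpha$. An intersection of $|T|$ neighbourhoods is a neighbourhood.

A set $B$ containing all the $a_t$ is *neutral* if, for each $\alpha\in S$ and each formula $\varphi(w)$ over $B$, the truth value of $\varphi(a_t)$ is constant on some neighbourhood of $\alpha$. The set of the $a_t$ is neutral, and so is the union of a chain of neutral sets.

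A partial type $\pi(y)$ *sees $\alpha$ over $B$* if, for some $\varphi(y,w)$ over $B$, the statement "$\pi(y)\cup\{\varphi(y,a_t)\}$ is consistent" is not constant on any neighbourhood of $\alpha$. The next lemma adapts Shelah's construction of non-splitting extensions [Sh, III.7].

**Lemma 3.3.** If $B$ is neutral and a consistent $\pi(y)$ sees no $\alpha\in S$ over $B$, then $B\cup y$ is neutral for some $y\models\pi$.

*Proof.* For $C\subseteq B$ and finite tuples $b,b'$ from $B$, write $b\approx_C b'$ if, for every $\varphi(y,v)$ over $C$, the formula $\varphi(y,b)$ is consistent with $\pi$ exactly when $\varphi(y,b')$ is. We claim that for some $C$ of size at most $|T|$, the type
$$\pi(y)\cup\{\varphi(y,b)\leftrightarrow\varphi(y,b'):\varphi\in L,\ b\approx_Cb'\}\tag{2}$$
is consistent.

Suppose not. For $i<|T|^+$, let $C_i$ consist of the parameters chosen at earlier stages. Choose finitely many formulas and pairs $b^i_j\approx_{C_i}b'^{\,i}_j$ with
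$$\pi\vdash\bigvee_j\neg\bigl(\varphi^i_j(y,b^i_j)\leftrightarrow\varphi^i_j(y,b'^{\,i}_j)\bigr).$$
Let $\sigma(y)$ be a formula over $C_i$ consistent with $\pi$. By the definition of $\approx_{C_i}$, for some $j$ both $\sigma\wedge\varphi^i_j(y,b^i_j)$ and $\sigma\wedge\neg\varphi^i_j(y,b^i_j)$ are consistent with $\pi$. Infinitely many stages use the same list of formulas. Any $n$ of these stages give $2^n$ types over $O(n)$ tuples, contradicting (N1).

Let $y$ realize (2). Given $\alpha\in S$ and a finite tuple $b$ from $B$, intersect $|T|$ neighbourhoods to find one on which $a_sb\approx_Ca_tb$ for all $s,t$. Each $\varphi(y,a_t,b)$ is constant on this neighbourhood. ∎

A single formula over a neutral set sees nothing over that set. So every neutral set extends to a neutral model.

Let $\bar x=(x_\xi)_{\xi<\theta}$ be $<$-increasing. A definable set is *cofinal in $\bar x$* if, for each $\xi$, it meets $(x_\xi,x_{\xi'})$ for some $\xi'$. The non-cofinal sets form a proper ideal. For $B\supseteq\bar x$, let $\pi^B_{\bar x}$ consist of the negations of the non-cofinal formulas over $B$. A formula over $B$ is consistent with $\pi^B_{\bar x}$ exactly when it is cofinal. A realization of $\pi^B_{\bar x}$ lies above $\bar x$ and below every upper bound of $\bar x$ in $B$.

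Call $\bar x$ *short* in a model $M$ if there is a set $Z\subseteq Y(M)$ of at most $\theta^+$ upper bounds of $\bar x$ such that no $y\in Y(M)$ satisfies $\bar x<y<Z$. This property is expressible in $L_{\infty,\kappa}$.

**Lemma 3.4.** There is a neutral model $M$ such that, for every short $\bar x$ in $M$, the type $\pi^M_{\bar x}$ sees some $\alpha\in S$ over $M$.

*Proof.* Build a chain $(M_i)_{i<\kappa}$ of neutral models. To form $M_{i+1}$, run through the increasing $\theta$-sequences $\bar x$ of $M_i$. If $\pi^B_{\bar x}$ sees nothing over the current set $B$, realize it by Lemma 3.3. At the end, extend to a neutral model. Let $M$ be the union.

If $\bar x$ is short in $M$, then $\bar x\cup Z\subseteq M_i$ for some $i$. No realization was added for $\bar x$ at the next stage. So $\pi^B_{\bar x}$ saw some $\alpha$ at that point, and the same formula works over $M$. ∎

Fix this $M$. We abbreviate the conclusion to "$\bar x$ sees $\alpha$".

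**Lemma 3.5.** If $\bar x$ sees $\alpha$, then a subsequence of $(a_t)_{t\in L_\alpha}$ marks a subsequence of $\bar x$, both of length $\theta$.

*Proof.* Let $\varphi(y,w)$ witness that $\bar x$ sees $\alpha$, and let $D_t$ be the set defined by $\varphi(y,a_t)$. The condition "$D_t$ meets $(u,v)$" is a partial type $\Sigma(a_t,u,v)$ over $M$ of size at most $|T|$. We take it closed under conjunction.

By neutrality, for each $\xi<\xi'$ the truth value of $\Sigma(a_t,x_\xi,x_{\xi'})$ is constant on a neighbourhood of $\alpha$. Call $(\xi,\xi')$ *positive* if this value is true. Since $J_\alpha$ has coinitiality $\theta^+$, one initial segment of $J_\alpha$ lies in all these neighbourhoods. On that segment, $D_t$ is cofinal exactly when every $\xi$ has a positive pair $(\xi,\xi')$. By the choice of $\varphi$, the opposite behaviour occurs for cofinally many $t\in L_\alpha$.

*Case 1: some $\xi_*$ has no positive pair $(\xi_*,\xi')$.* Given $\xi>\xi_*$, there are arbitrarily late $t\in L_\alpha$ such that $D_t$ misses $(x_{\xi_*},x_\xi)$ and is cofinal. Such a $D_t$ meets $(x_{\xi_*},x_{\xi'})$ for some $\xi'>\xi$. Thus $\Sigma(a_t,x_{\xi_*},y)$ fails for all $y<x_\xi$ and holds for all $y>x_{\xi'}$. By compactness, one formula of $\Sigma$ does the same.

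*Case 2: every $\xi$ has a positive pair.* Fix $y^*\models\pi^M_{\bar x}$. Given $\xi$, there are arbitrarily late $t\in L_\alpha$ such that $D_t$ meets $(x_\xi,y^*)$ and is not cofinal. Choose $\xi'>\xi$ such that $D_t$ misses $(x_{\xi'},x_\zeta)$ for all $\zeta$.

For each $\zeta$, compactness gives $\sigma\in\Sigma$ such that $\sigma(a_t,x_{\xi'},y)$ fails for all $y<x_\zeta$. One $\sigma$ serves for unboundedly many $\zeta$. This formula is not cofinal, so it fails at $y^*$. Hence $D_t$ misses $(x_{\xi'},y^*)$. Thus $\Sigma(a_t,y,y^*)$ holds for all $y<x_\xi$ and fails for all $y>x_{\xi'}$. By compactness one formula of $\Sigma$ does the same, and we take its negation.

In either case, for every large $\xi$ we have arbitrarily late $t\in L_\alpha$, some $\xi'>\xi$, and a formula $\psi(y,a_t)$ that is false below $x_\xi$ and true above $x_{\xi'}$. Here $\psi(y,w)$ comes from a fixed set of $|T|$ formulas with parameters. Make $\theta$ successive choices with increasing indices, and keep $\theta$ of them that use the same $\psi$. ∎

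### 3.3. The contradiction

Put $S_0=S$. Let $S_{\gamma+1}$ consist of those $\alpha\in S_\gamma$ such that every interval $(\beta,\alpha)$, $\beta<\alpha$, contains at least $\theta^+$ members of $S_\gamma$. Take intersections at limits. For $\gamma<\Lambda$, the set $S_\gamma$ contains the intersection of $S$ with a club, so it is nonempty.

Let $X_\gamma$ consist of the tails of the sequences $(a_t)_{t\in L_\alpha}$ with $\alpha\in S_\gamma$. These sequences are short, with $Z=\{a_t:t\in J_\alpha\}$. Indeed, for $y\in Y(M)$, neutrality makes the truth value of $a_t<y$ constant near $\alpha$.

Take $\gamma$ from Lemma 2.1, and let $X$ be the set of sequences in $M$ that are $\equiv_\kappa$ to a member of $X_\gamma$. Every $\bar x\in X$ is short, and so sees some ordinal. It also has the following property.

> $(\dagger)$ The sequence $\bar x$ is cofinal in an indiscernible sequence $W$, every nonempty final segment of which contains $\theta^+$ members of $X$ as subsequences with pairwise disjoint convex hulls.

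For members of $X_{\gamma+1}$, a suitable $W$ of size $\theta^+$ can be found inside $(a_t)_{t\in I}$. Transfer gives $(\dagger)$ for all of $X$.

Let $\beta$ be the least ordinal seen by any member of $X$. Let $\bar x\in X$ see $\beta$, and take $W$ as in $(\dagger)$. Choose countably infinite subsequences $K_0$ of $(a_t)_{t\in J_0}$ and $K_1$ of $(a_t)_{t\in J_\beta}$, both without endpoints.

The cofinality of $W$ exceeds $|T|$. So by (N2), some nonempty final segment $W'$ is indiscernible over $K_0K_1$. There are only $\theta$ formulas over $(a_t)_{t\in L_\beta}$. So by (N2) and $(\dagger)$, some $\bar x'\in X$ contained in $W'$ is indiscernible over $(a_t)_{t\in L_\beta}$.

Let $\bar x'$ see $\beta'$. By Lemma 3.5, a subsequence $\bar d$ of $(a_t)_{t\in L_{\beta'}}$ marks a subsequence $\bar u'$ of $\bar x'$. Lemmas 3.2 and 3.1(a) exclude $\beta'=\beta$, so $\beta'>\beta$. After deleting initial segments, $\bar d$ is indexed above $J_\beta$. Hence $K_0+K_1$ is indiscernible over $\bar d$.

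Likewise, a subsequence $\bar c$ of $(a_t)_{t\in L_\beta}$ marks a subsequence $\bar u$ of $\bar x$. After deleting initial segments, $\bar u\subseteq W'$ and $K_0+\bar c+K_1$ is indiscernible.

Some automorphism fixing $K_0K_1$ carries $\bar u'$ to $\bar u$. The image $\bar d^*$ of $\bar d$ marks $\bar u$, and $K_0+K_1$ is indiscernible over $\bar d^*$. By Lemma 3.2, $\bar c$ and $\bar d^*$ are linked. This contradicts Lemma 3.1(b), and proves Theorem A for NIP theories. ∎

## 4. A coding lemma

Fix a regular $\theta\ge\aleph_0$, and put $\mu=\theta^+$ and $\kappa=\theta^{++}$. Suppose $\mathbf K$ is $\kappa$-controlled, and take $\mathcal T$ as in Section 2. Partition $E=\{\delta<\mu:\operatorname{cf}\delta=\theta\}$ into stationary sets $S_j$, $j<\omega$. Define families of subsets of $\mathcal T$ as follows.

- $\mathcal N_{2k}$ consists of the sets containing no node of length $k$.
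- $\mathcal N_{2k+1}$ consists of the sets $N$ such that $\nu\in N\Leftrightarrow\nu^-\in N$ for every $\nu$ of length $k+1$.

We define a bipartite graph $G=P\cup Q$. The *points* are the members of $Q=(\mathcal T\cup\{*\})\times\mu$, and $(\nu,\alpha)$ has *height* $\alpha$. A *probe* $p\in P$ of height $\delta\in S_j$ is a pair $(\delta,N^p)$, where $N^p\subseteq\mathcal T\times\delta$ satisfies two conditions:

- every fibre $\{\nu:(\nu,\alpha)\in N^p\}$ belongs to $\mathcal N_j$;
- below each $\delta'<\delta$, fewer than $\theta$ fibres are nonempty.

The neighbours of $p$ are the members of $N^p$. Linearly order $G$ so that vertices of smaller height come first.

Call a family $\mathcal F$ of sets *finitary* if each $N\in\mathcal F$ has a finite subset $N_0$ such that every set between $N_0$ and $N$ belongs to $\mathcal F$.

**Proposition 4.1.** No $M\in\mathbf K$ has tuples $a_p$ $(p\in P)$ and $b_q$ $(q\in Q)$ of length $<\kappa$, and a $\equiv_\kappa$-invariant relation $\Phi(x,y)$, with the following properties.

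- **(G0)** $\Phi(a_p,b_q)$ holds exactly when $q\in N^p$.
- **(G1)** For each $y$ in $M$ there are $Q_y\subseteq Q$ of size $<\theta$ and a finitary $\mathcal F_y\subseteq\mathcal P(Q_y)$ such that, for all $p$ of sufficiently large height, $\Phi(a_p,y)\Leftrightarrow N^p\cap Q_y\in\mathcal F_y$.
- **(G2)** For each $x$ in $M$ there are $P_x\subseteq P$ and $H_x\subseteq\mu$ of size $<\theta$ such that $\Phi(x,b_q)\Leftrightarrow\Phi(x,b_{q'})$ whenever $q,q'$ have the same height outside $H_x$ and the same neighbours in $P_x$.

*Proof.* Apply Lemma 2.2 to the blocks $(b_{(\nu,\alpha)})_{\alpha<\mu}$, appending $(b_{(*,\alpha)})_{\alpha<\mu}$ to the root block. We obtain blocks $(y_{k,\alpha})_{\alpha<\mu}$ with $y_{0,\alpha}=b_{(\varnothing,\alpha)}$. For $y=y_{k,\alpha}$, define the finitary family
$$\mathcal F_{k,\alpha}=\{N\subseteq\mathcal T:(N\times\{\alpha\})\cap Q_y\in\mathcal F_y\}.$$
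We claim that, for each $k$, all but nonstationarily many $\alpha\in E$ satisfy
$$\mathcal F_{k,\alpha}\cap\mathcal N_{2k}=\emptyset,\qquad
\mathcal F_{k,\alpha}\cap\mathcal N_{2k+1}=\mathcal F_{k+1,\alpha}\cap\mathcal N_{2k+1}.\tag{3}$$

Suppose the assertion involving $\mathcal N_j$ fails on a stationary set $W$, with witnesses $N_\alpha\in\mathcal N_j$. Put $R_\alpha=Q_{y_{k,\alpha}}\cup Q_{y_{k+1,\alpha}}$. The heights below $\alpha$ that occur in $R_\alpha$ are bounded in $\alpha$. By Fodor's lemma, we may shrink $W$ so that they all lie below $\min W$. Intersecting with a club, we may also assume that each $\alpha'\in W$ above $\alpha\in W$ exceeds all heights in $R_\alpha$ and the thresholds in (G1) for $y_{k,\alpha},y_{k+1,\alpha}$.

Choose a limit point $\delta\in S_j$ of $W$, and a set $L\subseteq W\cap\delta$ of order type $\theta$ cofinal in $\delta$. Then
$$p=\Bigl(\delta,\ \bigcup_{\alpha\in L}N_\alpha\times\{\alpha\}\Bigr)$$
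is a probe, and $N^p\cap R_\alpha=(N_\alpha\times\{\alpha\})\cap R_\alpha$ for $\alpha\in L$. So for every $\alpha\in L$, the relation $\Phi(a_p,-)$ distinguishes $y_{k,\alpha}$ from $b_{(*,\alpha)}$ if $j=2k$, and from $y_{k+1,\alpha}$ if $j=2k+1$.

By transfer, there are a node $\nu$ of length $k+1$ and a tuple $x$ such that $\Phi(x,-)$ distinguishes $b_{(\nu^-,\alpha)}$ from $b_{(\nu',\alpha)}$ for every $\alpha\in L$. Here $\nu'=*$ if $j=2k$, and $\nu'=\nu$ otherwise.

For large $\alpha\in L$, we have $\alpha\notin H_x$, and every probe in $P_x$ of height other than $\delta$ has empty fibre at $\alpha$. The probes of height $\delta$ have fibres in $\mathcal N_j$, and these do not separate $\nu^-$ from $\nu'$. This contradicts (G2) and proves the claim.

Fix $\alpha$ satisfying (3) for all $k$. For a set $F$ of nodes of length $\le k$, let $F^{[k]}$ be $F$ together with all extensions of its members of length $k$. We construct finite sets $F_k$ with $F_k^{[k]}\in\mathcal F_{k,\alpha}$.

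Start with $F_0=\{\varnothing\}$. We have $\mathcal T\in\mathcal F_{0,\alpha}$ by (G0), applied to a high probe with neighbour set $\mathcal T\times\{\alpha\}$.

Given $F_k$, the set $F_k^{[k]}$ belongs to $\mathcal N_{2k+1}$, and hence to $\mathcal F_{k+1,\alpha}$ by (3). Take a finite $N_0\subseteq F_k^{[k]}$ as in the definition of finitary. Obtain $F_{k+1}$ by truncating the members of $N_0$ to length at most $k+1$. Then $N_0\subseteq F_{k+1}^{[k+1]}\subseteq F_k^{[k]}$, so $F_{k+1}$ is as required.

By (3), each $F_k$ contains a node of length $k$. Each node of length $k+1$ in $F_{k+1}$ has its parent in $F_k$. König's lemma now gives an infinite branch of $\mathcal T$, a contradiction. ∎

**Remark 4.2.** Let $\theta=\aleph_0$. Suppose every finite tuple of $M$ has a name $\tau(s)$, where $s$ is a finite tuple of vertices, and that $a_p,b_q$ have names $\tau_0(p),\tau_1(q)$. Suppose also that the truth of $\Phi(\tau(s),\tau'(s'))$ depends only on $\tau,\tau'$ and the quantifier-free type of $ss'$ in the ordered graph $G$. Then (G1) and (G2) hold. For a tuple named $\tau(s)$, use $s\cap Q$, $s\cap P$, and the set of heights in $s$.

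**Proof of Theorem C.** We use the following consequence of the Nešetřil–Rödl theorem [LS03, Lemma 2.2 and Theorem 2.4].

> **(EM)** If an $L$-formula has the independence property in a Skolemized theory $T'$, then there is an $L$-formula $\varphi$ such that every ordered graph $H$ has the following property. Some model of $T'$ is generated by tuples $(a_h)_{h\in H}$, the type of $(a_h)_{h\in s}$ depends only on the quantifier-free type of $s$, and $\varphi(a_h,a_{h'})$ holds exactly when $h,h'$ are adjacent.

Skolemize the theory defining the class, and apply (EM) to $G$ with $\theta=\aleph_0$. By Remark 4.2, the $L$-reduct contradicts Proposition 4.1. ∎

Together with Section 3, this proves Theorem A.

## 5. OTOP

A countable theory has *OTOP* if there is a type $p(x,y,z)$, in finite tuples, with the following property. For every binary relation $R$ on a set, some model has tuples $a_i$ such that $p(a_i,a_j,z)$ is realized exactly when $R(i,j)$.

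Let $T$ be countable and superstable. Say that *countable PMOP* holds if there is a constructible model over the union of any two countable models that are independent over a common elementary submodel. Failure of countable PMOP implies OTOP, and under NDOP the converse holds ([Sh, XII]; [LU, Theorem 1.2]). Superstability and failure of countable PMOP persist in forcing extensions that add no reals. So if $T$ has NDOP and OTOP, it has OTOP in all such extensions.

**Proposition 5.1.** A countable superstable theory with NDOP and OTOP is not $\aleph_2$-controlled.

*Proof.* We first construct an Ehrenfeucht–Mostowski template for graphs that omits the required types. The use of a generic graph is suggested by [Sh89].

Recall the following consequence of the Erdős–Rado theorem. For each $\chi$ there is a cardinal $\lambda(\chi)$ such that, given a sequence of length $\lambda(\chi)$ in a structure with at most $\chi$ symbols, some elementary extension contains an indiscernible sequence, of any prescribed order type, whose finite subsequences all have types realized by finite subsequences of the given one. Put $\lambda_0=\lambda(\aleph_0)$, $\chi=2^{\lambda_0}$ and $\lambda=\lambda(2^\chi)$.

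*Step 1: a generic graph.* Force a graph on $\lambda$ with partial functions $[\lambda]^2\to2$ of size at most $\lambda_0$. This forcing is homogeneous, adds no reals, and its antichains have size at most $\chi$. So some ground-model type $p$ is forced to witness OTOP.

Fix a name for a model coding the generic graph. Expand it by functions $g(x,y)$ that choose a realization of $p(x,y,z)$ whenever one exists, and then by Skolem functions, to a countable language $L^+$.

Call a complete $L^+$-type in variables $(x_i)_{i\in H}$ *correct* for a finite graph $H$ if it includes the Skolemized theory and the hull of a realization has the following property: $p(x_i,x_j,z)$ is realized by $g(x_i,x_j)$ when $i,j$ are adjacent, and is omitted otherwise.

For each finite $s\subseteq\lambda$, choose a maximal antichain $A_s$ of conditions that decide the graph on $s$ and the $L^+$-type of $(a_i)_{i\in s}$. Label each condition with the type it decides. Let $N_s\supseteq s$ be a set of at most $\chi$ ordinals containing all those mentioned in $A_s$. Then:

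1. $A_s$ is a maximal antichain among the conditions on $[N_s]^2$.
2. The label of $q\in A_s$ is correct for the graph $q|[s]^2$.
3. If $t\subseteq s$, compatible members of $A_t$ and $A_s$ have labels that agree on $t$.

*Step 2: a coherent family.* Enumerate the sets $N_s$ by $\chi$ functions of $s$. Read through these enumerations, the labelled antichains have at most $2^\chi$ patterns. Equip $\lambda$ with its order, these functions, and a predicate for each pattern.

Extract a dense indiscernible sequence $X$ without endpoints, of size $\lambda_0$. The finite sets $s\subseteq X$ inherit sets $N_s$ and labelled antichains satisfying 1–3. Indiscernibility and density give $N_s\cap X=s$.

Run through the $\lambda_0$ pairs $(s,R)$ with $s\subseteq X$ finite and $R:[s]^2\to2$. Along the way, build an increasing condition $r$ whose domain is disjoint from $[X]^2$. At $(s,R)$, choose $q_{s,R}\in A_s$ compatible with $r\cup R$, and add $q_{s,R}\setminus R$ to $r$. This adds no pair from $[X]^2$, since $N_s\cap X=s$.

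At the end, $q_{s,R}\subseteq r\cup R$ for every $(s,R)$. By 2 and 3, the labels $p_{s,R}$ are correct, and they are coherent under passage to induced subgraphs.

*Step 3: the template.* Well-order $X$, and equip it with the countably many predicates "$\varphi\in p_{s,R}$", reading $\varphi$ and $R$ on the positions of $s$. A second extraction gives a coherent family of correct types that depend only on the isomorphism type of a finite ordered graph.

Consequently, every ordered graph $H$ gives a model $M(H)$ of $T$, generated in $L^+$ by tuples $(a_h)_{h\in H}$. On these tuples, $\Phi(x,y):=\exists z\bigwedge p(x,y,z)$ defines adjacency.

Suppose $H$ is a model of the theory of the random ordered graph. Then the truth of $\Phi(\tau(a_s),\tau'(a_{s'}))$ depends only on the terms and the quantifier-free type of $ss'$. Indeed, the finitely many additional vertices needed for a witness $z$ can be copied using the extension axioms.

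Finally, apply (EM) to a Skolemization of the theory of the random ordered graph, using its edge relation and the index graph $G$ of Section 4 with $\theta=\aleph_0$. Let $H$ be the resulting ordered graph. Composing the two systems of terms shows that $M(H)$ satisfies (G0) and the hypotheses of Remark 4.2. This contradicts Proposition 4.1. ∎

## 6. DOP

From now on $T$ is stable. An *a-model* is an $\mathbf F^a_{\kappa_r(T)}$-saturated model, and $\downarrow$ denotes forking independence. We use these standard facts [Sh; Pi].

- **(S1)** If a stationary type $r$ is based on $C$, $r\perp A$, and $C\downarrow_AB$, then $r\perp AB$.
- **(S2)** If $N$ is an a-model and $N'$ is a-prime over $NC$, then $C$ dominates $N'$ over $N$. Domination persists over any $B\supseteq N$ with $N'\downarrow_NB$.
- **(S3)** Stationary types $r,r'$ based on $B$ are orthogonal exactly when all realizations of $r^{(\omega)}|B$ and $r'^{(\omega)}|B$ are independent over $B$.
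- **(S4)** A regular type nonorthogonal to an a-model is nonorthogonal to a regular type over it. Nonorthogonal regular types are orthogonal to the same types.
- **(S5)** For $\chi\ge|T|$, a type over at most $\chi$ elements of $B$ extends to a complete type over $B$ that is implied by its restriction to at most $\chi$ elements.

**Proposition 6.1.** A stable theory with DOP is not controlled.

*Proof.* By DOP, there are a-models $M_1\downarrow_{M_0}M_2$ extending an a-model $M_0$, an a-prime model $M_3$ over $M_1M_2$, and a nonalgebraic type over $M_3$ orthogonal to both $M_1$ and $M_2$. Name $M_0$. Put $\chi=|M_3|+|T|$ and $\theta=\chi^+$. Assume control, and take $\kappa$ and $G$ from Section 4.

A *triple* is a realization $(x,y,z)$ of $\operatorname{tp}(M_1,M_2,M_3)$. Let $r_z$ be the corresponding type over $z$. By (S1) and (S2),
$$x\downarrow_yB\ \text{ or }\ y\downarrow_xB\quad\Longrightarrow\quad r_z\perp B.\tag{4}$$

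*The array.* Choose an array $A$ of triples $(x_p,y_q,z_{pq})$, for $(p,q)\in P\times Q$, with these properties:

- the $x_p$ and $y_q$ are independent;
- each $z_{pq}$ is independent from the rest of the array over $x_py_q$;
- types are invariant under order-preserving changes of indices in $P$ and in $Q$.

Nonforking extensions give the first two properties. They are type-definable conditions on arrays of triples, so Ramsey's theorem and compactness give the third as well.

For a set $s$ of vertices, let $A_s$ be the corresponding subarray. The tuple of a vertex outside $s$ is independent from $A_s$. Write $r_e=r_{z_e}$ for $e\in P\times Q$. By (4), $r_e\perp z_{e'}$ whenever $e'\neq e$.

*The model.* For each edge $e$ of $G$, add a Morley sequence $I_e$ in $r_e$ of length $\theta$, independent from everything else over $z_e$. Let $B_0$ be the resulting set. Call $B\supseteq B_0$ *thin* if
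$$r_e^{(\omega)}|z_eI_e\ \vdash\ r_e^{(\omega)}|B\qquad\text{for every edge }e.$$

The set $B_0$ is thin. To see this, start from $z_eI_e$ and add the other vertex tuples, then the other $z_{e'}$, then the other $I_{e'}$. Each is independent from what precedes it over a set orthogonal to $r_e$.

Thinness is preserved by unions of chains, and by adding a tuple whose strong type over $B$ is orthogonal to $r_e$ for every edge $e$.

It is also preserved by adding a tuple $c$ whose type over $B$ is implied by its restriction to some $C\subseteq B$ with $|C|\le\chi$. Suppose otherwise. Then there are $d\models r_e^{(n)}|B$ and $b\in B$ such that $\varphi(c,d,b)$ holds but $\varphi(c,w,b)\notin r_e^{(n)}|Bc$. Choose $d'$ from $I_e$ realizing $r_e^{(n)}|Cbcz_e$, so that $\neg\varphi(c,d',b)$. Since $d\equiv_{Cb}d'$, some $c'\equiv_Cc$ satisfies $\varphi(c',d',b)$. This contradicts $c'\equiv_Bc$.

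Build a chain of thin sets of length $\theta^+$. At each step, use (S5) to realize all types over subsets of the previous set of size at most $\chi$. Also, for each stationary $r$ over such a subset that is orthogonal to all the edge types, realize $r^{(\omega)}$ over the current set. The union $M$ is a thin $\chi^+$-saturated model.

For a triple $(x,y,z)$ in $M$, call $r_z$ *small* if $M$ omits $r_z^{(\omega)}|B$ for some $B$ with $z\subseteq B\subseteq M$ and $|B|\le\theta$. By construction, a small type is nonorthogonal to some edge type. The converse follows from thinness and (S3), taking $B=zz_eI_e$.

*The relation.* Let $\Phi(x,y)$ say that some $z$ in $M$ makes $(x,y,z)$ a triple with $r_z$ small. This relation is $\equiv_\kappa$-invariant.

Let $D(x,y,e)$ say that some $z$ in the monster makes $(x,y,z)$ a triple with $r_z\not\perp r_e$. This depends only on $\operatorname{tp}(xyz_e)$. By saturation,
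$$\Phi(x,y)\iff D(x,y,e)\text{ for some edge }e.\tag{5}$$

Given $y$, choose a set $s$ of at most $\chi$ vertices with $y\downarrow_{A_s}A$. We claim that if $p\notin s$ and $D(x_p,y,e)$ holds, then $e=(p,q)$ for some $q\in s$. If $p$ does not occur in $e$, then $x_p\downarrow_yz_e$, and (4) refutes $D$. If $e=(p,q)$ with $q\notin s$, then $y_q\downarrow_{x_p}y$. Domination gives $y\downarrow_{x_p}z_e$, and (4) again refutes $D$.

Taking $y=y_q$ and $s=\{q\}$ gives (G0) for $a_p=x_p$ and $b_q=y_q$.

For (G1), fix $q\in s\cap Q$. As $p$ ranges over the probes higher than all of $s$, the $z_{pq}$ form an infinite $A_s$-indiscernible sequence. They therefore have the same strong type over $A_s$, and hence the same type over $y$. So $D(x_p,y,(p,q))$ does not depend on $p$. By (5), $\Phi(x_p,y)$ says that $N^p$ meets a fixed subset of $s\cap Q$, which is a finitary condition.

For (G2), argue symmetrically with a set $s$ such that $x\downarrow_{A_s}A$. The points of a given height not occurring in $s$ form an infinite convex subset of $Q$ disjoint from $s$. On this set, $\Phi(x,y_q)$ says that $q$ has a neighbour in a fixed subset of $s\cap P$.

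This contradicts Proposition 4.1. ∎

## 7. Chains of models

We need two results of Laskowski and Shelah.

**Fact 7.1** ([LS06]). For countable stable theories, NDOP implies its infinitary form. That is, suppose $M^*$ is a-prime over the union of a nonempty family of a-models $M_i$, independent over a common a-submodel. Then every nonalgebraic type over $M^*$ is nonorthogonal to some $M_i$.

**Fact 7.2** ([LS11]). A countable, stable, unsuperstable theory satisfies at least one of the following.

- **(C)** There are a chain $(N_n)_{n<\omega}$ of a-models and a regular type over $\bigcup_nN_n$ that is orthogonal to every $N_n$.
- **(Ab)** In $T^{\rm eq}$ there are abelian groups $A_0\supseteq A_1\supseteq\cdots$, definable with parameters, with every index $[A_n:A_{n+1}]$ infinite.

In the numbering of the arXiv version, Proposition 3.6(1) and Lemma 4.2 supply a chain of a-models and a regular type over its union. The proof of Proposition 3.7(1) produces the groups whenever that type is nonorthogonal to some member of the chain. This is its only use of the hypothesis NDIDIP.

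Recall also that a superstable theory with NDOP is *deep* exactly when the following holds.

- **(D)** There are a-models $N_n$ and tuples $a_n$ such that $N_{n+1}$ is a-prime over $N_na_n$, each $q_n=\operatorname{tp}(a_n/N_n)$ is regular, and $q_{n+1}\perp N_n$.

**Proposition 7.3.** A countable stable theory with NDOP that satisfies (C) or (D) is not controlled.

*Proof.* Let $\chi=|\bigcup_nN_n|$ and $\kappa=\chi^+$, and assume $\kappa$-control. Let $\mathcal U$ be the tree of sequences $((\gamma_1,i_1),\dots,(\gamma_n,i_n))$ with $(\gamma_1,\dots,\gamma_n)\in\mathcal T$ and $i_l<\chi^+$. It has no infinite branch, and it inherits ranks from $\mathcal T$.

Take an independent tree of models $(M_\eta)_{\eta\in\mathcal U}$ in which the chain up to a node of length $n$ has the type of $(N_0,\dots,N_n)$. For a subtree $\mathcal S$, write $A_{\mathcal S}=\bigcup_{\eta\in\mathcal S}M_\eta$. Put $A=A_{\mathcal U}$.

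Treating children before parents, choose $M^*_\eta$ a-prime over $M_\eta\cup\bigcup_{\nu^-=\eta}M^*_\nu$. Choose it independent, over that set, from $A$ and all earlier choices. The models $M^*_\nu$ with $\nu^-=\eta$ are then independent over $M_\eta$. Put $M=M^*_\varnothing$. Fact 7.1, (S4), and induction on rank show that
$$\text{every regular type nonorthogonal to }M\text{ is nonorthogonal to some }M_\eta.\tag{6}$$

Apply Lemma 2.1 to the sets $X_\gamma$ of chains ending at nodes of rank $\ge\gamma$. A node $\eta$ of rank $\geq\gamma+1$ has $\chi^+$ children of rank $\gamma$. Given any $\chi$ elements, the model at one of these children is independent from them over $M_\eta$.

By transfer and local character, we can therefore build a copy of the chain $(N_n)$ inside $M$, for which we keep the same notation, and increasing nonempty subtrees $\mathcal S_n$ of size at most $\chi$, such that
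$$N_n\downarrow_{A_{\mathcal S_n}}A,\qquad N_{n+1}\downarrow_{N_n}B_n,\quad\text{where }B_n=N_n\cup A_{\mathcal S_n}.\tag{7}$$

*Case (C).* Let $N=\bigcup_nN_n$, and let $r\in S(N)$ be regular and orthogonal to each $N_n$. By (6), $r\not\perp M_\eta$ for some $\eta$. Let $\nu$ be the longest initial segment of $\eta$ in $\bigcup_n\mathcal S_n$, say $\nu\in\mathcal S_n$.

Independence of the tree and the first part of (7) give $M_\eta\downarrow_{M_\nu}N$. The second part gives $N\downarrow_{N_n}M_\nu$. Hence $N\downarrow_{N_n}M_\eta$. By (S1), $r\perp M_\eta$, a contradiction.

*Case (D).* If a regular type is nonorthogonal to $M_\eta$ and $M_{\eta'}$, then by (S1) and (S4) it is nonorthogonal to the model at their meet. So by (6), there is a unique minimal node $\eta_n$ with $q_n\not\perp M_{\eta_n}$. We show that $\eta=\eta_{n+1}$ properly extends $\eta_n$.

By (7) and (S1), $q_{n+1}\perp B_n$, so $\eta\notin\mathcal S_n$. Let $\rho$ be the shortest initial segment of $\eta$ outside $\mathcal S_n$, and let $\nu=\rho^-$. Then $M_\eta\downarrow_{M_\nu}B_n$. Since $q_{n+1}\not\perp M_\eta$, the models $N_{n+1}$ and $M_\eta$ are dependent over $B_n$.

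Let $a_\rho$ be the distinguished tuple over which $M_\rho$ is a-prime above $M_\nu$. It dominates $M_\eta$ over $M_\nu$, by (S2) and the orthogonality in (D). It therefore does so over $B_n$. Similarly, $a_n$ dominates $N_{n+1}$ over $B_n$.

It follows that $a_n$ and $a_\rho$ are dependent over $B_n$, so $q_n\not\perp\operatorname{tp}(a_\rho/M_\nu)$. The latter type is regular, and is orthogonal to $M_{\nu^-}$ unless $\nu$ is the root. Thus $\eta_n=\nu$. The $\eta_n$ now determine an infinite branch of $\mathcal U$, a contradiction. ∎

## 8. Chains of groups

**Proposition 8.1.** A countable stable theory that satisfies (Ab) is not $\aleph_2$-controlled.

*Proof.* Suppose it is. Work in $T^{\rm eq}$, and name a countable model over which the $A_n$ are defined. Partition the countable limit ordinals into stationary sets $S_j$, $j<\omega$.

A *ladder at $\delta$* is a sequence $(\alpha_i,n_i)_{i<\omega}$ in $\delta\times\omega$, strictly increasing in both coordinates, with $\sup_i\alpha_i=\delta$. A *sum* of elements $u_i\in A_{n_i}$ is an element $c$ such that
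$$c-(u_0+\dots+u_{i-1})\in A_{n_i}\quad\text{for all }i.$$
Sums exist in the monster by compactness.

*Generators.* For $\nu\in\mathcal T$, $\alpha<\omega_1$ and $n<\omega$, choose independent principal generics $b_{\nu,\alpha,n}$ of $A_n$, and give them height $\alpha$. Define *terms* of height $\alpha$ by
$$t^{2k}_{\nu,\alpha,n}=b_{\nu,\alpha,n}\quad(|\nu|=k),\qquad
t^{2k+1}_{\nu,\alpha,n}=b_{\nu,\alpha,n}-b_{\nu^-,\alpha,n}\quad(|\nu|=k+1).$$
For each $j$, each ladder at some $\delta\in S_j$, and each $\nu$ of the appropriate length, choose a sum of $(t^j_{\nu,\alpha_i,n_i})_i$, and give it height $\delta$. Choose each sum independent, over its terms, from all the $b$'s and all the other sums. Let $\Gamma$ be the indexed family of all these generators.

*The model.* For finite $w\subseteq\Gamma$, in order of increasing size, choose a countable model $H_w\supseteq w\cup\bigcup_{v\subsetneq w}H_v$. Choose it independent, over that set, from $\Gamma$ and all earlier choices. Take $H_\emptyset$ to be the named model. Put $H(U)=\bigcup_{w\subseteq U}H_w$ and $M=H(\Gamma)$.

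By symmetry and transitivity of forking, the same independence holds for any ordering of the construction in which subsets come first. Listing the subsets of $V$ first, and then those of $U$, gives
$$H(U)\downarrow_{U\cup H(U\cap V)}\Gamma\cup H(V).\tag{8}$$

Let $\Gamma_{<\alpha}$ be the set of generators of height $<\alpha$, and put $M_\alpha=H(\Gamma_{<\alpha})$. The $b$'s of height $\ge\alpha$ are independent generics over $\Gamma_{<\alpha}$, and hence over $M_\alpha$ by (8).

Let $D^j_F$ be the set of terms $t^j_{\nu,\beta,m}$ with $\nu\in F$. For fixed $j$, the sets $D^j_{\{\nu\}}$ are independent over $M_\alpha$. So if $e\in\operatorname{acl}(M_\alpha D^j_F)$ for some $F$, there is a least such $F$, and it is finite. Call it $\operatorname{supp}^j_\alpha(e)$.

Say that a family $u_{\alpha,n}\in A_n(M)$ has property $(P_j)$ if, along every ladder at every $\delta\in S_j$, it has a sum in $M$. This is expressible in $L_{\infty,\aleph_2}$.

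**Claim.** If $(u_{\alpha,n})$ has $(P_j)$, there are a finite $F$, an ordinal $\gamma_0<\omega_1$ and an $m<\omega$ such that, for all $\alpha>\gamma_0$ and $n>m$, the support $\operatorname{supp}^j_\alpha(u_{\alpha,n}+A_{n+1})$ is defined and contained in $F$.

*Proof of the claim.* Suppose not. Take a countable elementary submodel of a sufficiently large fragment of the universe that contains these data and meets $\omega_1$ in some $\delta\in S_j$. Choosing each step inside it, build a ladder at $\delta$ with the following properties, where $u_i=u_{\alpha_i,n_i}$:

- $u_0,\dots,u_{i-1}\in M_{\alpha_i}$;
- $\operatorname{supp}^j_{\alpha_i}(u_i+A_{n_i+1})$ is either undefined or not contained in the union of the earlier defined supports.

Let $c\in H_w$ be a sum of $(u_i)$, and put $w'=w\setminus\Gamma_{<\delta}$. The cosets $e_i=c+A_{n_i}$ lie in $M_\delta$. By (8), there is $\gamma<\delta$ such that they all lie in $\operatorname{acl}(M_\gamma w')$.

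Let $D$ be the set of terms of height $<\delta$ of the sums in $w'$. The $b$'s of height $\geq\delta$ are independent from $\Gamma_{<\delta}$, and the sums are independent from the other generators over their terms. Hence $w'\downarrow_D\Gamma_{<\delta}$, and (8) gives $w'\downarrow_DM_\delta$. So all the $e_i$ lie in $\operatorname{acl}(M_\gamma D)$.

A sum of height $>\delta$ contributes only finitely many terms to $D$. The sums of height $\delta$ use terms $t^j$. After increasing $\gamma$, we therefore have $D\subseteq M_\gamma\cup D^j_F$ for some finite $F$.

The coset $u_i+A_{n_i+1}$ is definable from $e_{i+1}$ and $u_0,\dots,u_{i-1}$. So its support is defined and contained in $F$ whenever $\alpha_i\ge\gamma$. This contradicts the choice of the ladder, and proves the claim.

Apply Lemma 2.2 to the blocks $(b_{\nu,\alpha,n})_{\alpha,n}$, obtaining blocks $x^k=(x^k_{\alpha,n})$. Then $x^k$ has $(P_{2k})$, and $x^{k+1}-x^k$ has $(P_{2k+1})$. Let $F_k$ be the finite set that the claim gives for $x^k$.

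Fix $K<\omega$. Choose $\alpha$ and $n$ large enough for the claim to apply to $x^0,\dots,x^K$ and their consecutive differences. Put $e^k=x^k_{\alpha,n}+A_{n+1}$ and $s_k=\operatorname{supp}^{2k}_\alpha(e^k)\subseteq F_k$. Since $x^0$ is the root block and $[A_n:A_{n+1}]$ is infinite, $s_0=\{\varnothing\}$.

For $k<K$, let $s$ be the set of parents of members of $s_{k+1}$, and let $\Delta$ be the set of all terms $t^{2k+1}$. Both $e^{k+1}$ and $e^{k+1}-e^k$ lie in $\operatorname{acl}(M_\alpha D^{2k}_s\Delta)$, so $e^k$ does too. Also $e^k$ is algebraic over $M_\alpha$ and the terms $t^{2k}$, and these terms are independent from $\Delta$ over $M_\alpha$. Hence $e^k\in\operatorname{acl}(M_\alpha D^{2k}_s)$, so $s_k\subseteq s$.

Thus each member of $s_k$ has a child in $s_{k+1}$. So for every $K$, some node $\nu$ of length $K$ satisfies $\nu|k\in F_k$ for all $k\le K$. König's lemma gives an infinite branch of $\mathcal T$, a contradiction. ∎

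## 9. Proof of Theorem B

Suppose $T$ is countable and controlled. It is stable by Theorem A, and has NDOP by Proposition 6.1. It is superstable by Fact 7.2 and Propositions 7.3 and 8.1. It has NOTOP by Proposition 5.1, and is shallow by Proposition 7.3.

Conversely, suppose $T$ is superstable and shallow, with NDOP and NOTOP. By the structure theorem ([Sh]; see [HHL] for the version with countable models), there is an ordinal $d$ such that every model of $T$ is constructible over an independent tree $(M_\eta)$ of countable elementary submodels, indexed by a well-founded tree of rank at most $d$.

Fix a regular uncountable $\kappa$, and enumerate each $M_\eta$ in type $\omega$. Recursively define the *invariant* of $\eta$ to consist of:

- the type of the enumerated chain $(M_{\eta|0},\dots,M_\eta)$;
- for each invariant occurring among the children of $\eta$, the number of children having it, truncated at $\kappa$.

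Since ranks are bounded by $d$, there is only a set of invariants.

Suppose $M$ and $M'$ have trees with the same root invariant. Collapse both models and both trees to size at most $\kappa$ by ${<}\kappa$-closed forcing. In the extension, the trees are isomorphic by a map that preserves the types of chains. By independence and stationarity, this map induces an elementary bijection between the unions of the trees. The constructions of $M$ and $M'$ remain constructions, so uniqueness of constructible models gives $M\cong M'$ in the extension.

The forcing adds no sequences of length $<\kappa$, so it does not change the truth of ground-model $L_{\infty,\kappa}$-sentences. Thus $M$ and $M'$ were already $L_{\infty,\kappa}$-equivalent. Hence $T$ is $\kappa$-controlled for arbitrarily large $\kappa$, and so is controlled. ∎
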